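# The sharp range of interpolation for higher Thom polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rimányi proved that SSM-Thom polynomials of relative dimension $\ell$ are determined by the symmetries of singularities up to Mather's bound, $6\ell+8$ or $6\ell+7$. We add interpolation conditions for six families with moduli and raise the bound to $7\ell+9$. For every $\ell\ge0$, conditions of this kind fail to determine the polynomial in degree $7\ell+10$. We also prove a finite localization formula valid in all degrees, and evaluate it for $A_2$.

## 1. Introduction

### 1.1. Previous results

Fix $\ell\ge0$. An *algebra* is a finite-dimensional commutative local $\mathbb C$-algebra. The germs $(\mathbb C^m,0)\to(\mathbb C^{m+\ell},0)$ with local algebra $Q$ form a contact orbit $\eta(Q)$. Its equivariant Segre–Schwartz–MacPherson (SSM) class is Ohmoto's SSM-Thom polynomial $T(Q,\ell)\in\mathbb Q[[c_1,c_2,\dots]]$ [Oh16].

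Suppose a finite germ $f$ is equivariant under a torus. Let $\psi_f$ be the substitution $c\mapsto c(\text{target})/c(\text{source})$. Let $N_f$ be the normal space to the contact orbit of $f$; it is the source representation of the prototype. For an algebra $R$ we write $\psi_R$ and $N_R$ when $f$ is a minimal presentation of $R$, padded with zeros and equipped with its maximal torus of symmetries. Put $s_R=\dim N_R=\operatorname{codim}\eta(R)$.

The main theorem of [R25] says that conditions (1) and (2) below determine the truncation $T(Q,\ell)_{\le d}$ for
$$d\le M(\ell)=\begin{cases}6\ell+8,&\ell\le3,\\6\ell+7,&\ell\ge4.\end{cases}$$
It builds on [R01, FR18, MO]. Koncki and Rimányi [KR25, KR26] treat multisingularities within the same bound. Moduli appear in codimension $M(\ell)+1$, and I know of no interpolation theorem for these series beyond that point. Formulas in all degrees are known for corank loci [PP, FR18]. By contrast, [R25] leaves $T(A_2,0)$ open above degree 8, and asks how stability in $\ell$ extends to SSM classes.

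### 1.2. New results

Let $S_H$ be the set of germs whose algebra has Hilbert function $H=(\dim\mathfrak m^i/\mathfrak m^{i+1})_{i\ge0}$. Call the following six Hilbert functions, and the algebras having them, *exceptional*.

| $H$ | occurs for | $s_H=\operatorname{codim}S_H$ |
|---|---|---|
| $(1,3,3)$ | $\ell\ge1$ | $6\ell+9$ |
| $(1,4,2)$ | $\ell\ge4$ | $6\ell+8$ |
| $(1,4,3)$ | $\ell\ge3$ | $7\ell+7$ |
| $(1,5,2)$ | $\ell\ge8$ | $7\ell+9$ |
| $(1,3,3,1)$ | $\ell\ge0$ | $7\ell+9$ |
| $(1,4,2,1)$ | $\ell\ge4$ | $7\ell+9$ |

A *stratum* is the orbit of a non-exceptional algebra, or one of these six sets taken as a whole. Every singularity covered by [R25] is a stratum.

Each exceptional $H$ that occurs has finitely many *test germs*. Each test germ comes with a torus and a cocharacter $\lambda$.

**The case $H=(1,e,r)$.** Put $K=\mathbb C^e$ and $\rho=\ell+r-\binom e2$. A *test subspace* is an $r$-dimensional $W\subset S^2K$ spanned by monomials and at most one sum of two monomials. Put
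$$p(W)=\dim\big(S^3K^*/K^*\!\cdot W^\perp\big).$$
If $p(W)\le\rho$, the components of the associated test germ are a weight basis of $W^\perp$, then $p(W)$ cubic monomials spanning this quotient, then $\rho-p(W)$ zeros. Its torus is the largest diagonal torus preserving $W$, times the scalings of the zero components. The cocharacter $\lambda$ has weight 1 on the variables, 2 on the quadrics, and 3 on the other components.

**The cases $H=(1,3,3,1)$ and $(1,4,2,1)$.** Take one general weighted homogeneous germ with weights and degrees, respectively,
$$(1,1,1;\ 2,2,2,4,\dots,4),\qquad (2,3,3,3;\ 5,5,5,6,6,6,6,6,7,\dots,7).$$
These weights define $\lambda$, and the torus is $\lambda(\mathbb C^*)$.

For a polynomial $F$ on the Lie algebra of a torus, let $\deg_\lambda F$ be the degree in $t$ of $F(v+t\lambda)$. The zero polynomial has degree $-\infty$.

**Theorem A.** *Let $d\le7\ell+9$. There are finitely many strata of codimension at most $d$. For each such stratum $\eta$, the truncation $P=T(\eta,\ell)_{\le d}$ is the unique polynomial of degree at most $d$ satisfying the following conditions.*

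1. *If $\eta=\eta(R)$, then $\psi_R(P)=[e(N_R)/c(N_R)]_{\le d}$.*
2. *For every other non-exceptional $R$ with $s_R\le d$, we have $\deg\,[\psi_R(P)c(N_R)]_{\le d}<s_R$.*
3. *For every exceptional $H$ with $s_H\le d$ and each of its test germs $f$,*
$$\deg_\lambda\big[(\psi_f(P)-\delta)\,c(N_f)\big]_{\le d}<s_H,$$
*where $\delta=1$ if $\eta=S_H$ and $\delta=0$ otherwise.*

This is a finite linear system built only from torus weights. For $d\le M(\ell)$, condition (3) is empty and we recover Rimányi's theorem. The new bound exceeds $M(\ell)$ by at least $\ell+1$.

The bound cannot be raised, even by admitting every positively weighted germ as a test. Write $s_\lambda(f)$ for the number of nonzero $\lambda$-weights of $N_f$. For our test germs it equals $s_H$, by Proposition 2.

**Theorem B.** *For every $\ell\ge0$ there is a nonzero homogeneous $\Theta\in\mathbb Q[c_1,c_2,\dots]$ of degree $7\ell+10$ such that:*

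* *$\psi_R(\Theta)=0$ for every algebra $R$ with $s_R\le7\ell+10$;*
* *$\deg_\lambda\psi_f(\Theta)<s_\lambda(f)$ for every finite germ $f$, every torus of symmetries of $f$, and every cocharacter $\lambda$ with positive weights on the source.*

*Thus for $d=7\ell+10$, any multiple of $\Theta$ can be added to a solution.*

Higher degrees therefore need other information. Theorem C in §7 shows that, for every algebra $Q$, finitely many local characteristic classes determine $T(Q,\ell)$ for all $\ell$ and in all degrees. It answers the two questions from [R25] mentioned above.

## 2. A degree estimate

Let $\mathcal O_m=\mathbb C[[x_1,\dots,x_m]]$, with maximal ideal $\mathfrak m$. We work in the jet space $V_m=(\mathfrak m/\mathfrak m^{k+1})^{m+\ell}$, with $k$ large. Contact orbits are the orbits of
$$G=\operatorname{Aut}(\mathcal O_m/\mathfrak m^{k+1})\ltimes GL_{m+\ell}(\mathcal O_m/\mathfrak m^k).$$
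Chow groups are equivariant and rational [EG].

We use these standard facts [Oh06, Oh16]. Equivariant Chern–Schwartz–MacPherson (CSM) classes are additive and commute with proper push-forward, products and open restriction. SSM classes commute with transversal pull-back. The suspension $V_e\to V_m$, $f\mapsto f\times\mathrm{id}$, is transversal to the orbits. Consequently $T(\eta,\ell)$ is defined for constructible classes of algebras such as $S_H$, and codimensions of corank $e$ loci can be computed in $V_e$.

If $f\in V_e$ has algebra $R$, then
$$N_f=\mathfrak m_R^{\oplus(e+\ell)}/\{\xi f\},\qquad s_R=\ell\dim\mathfrak m_R+\dim\operatorname{Der}R,\tag{2.1}$$
where $\xi$ runs over vector fields vanishing at 0. If $f$ has corank $e$, a maximal torus of the stabilizer of its suspension is the maximal torus of $f$ times $(\mathbb C^*)^{m-e}$.

The next lemma is modelled on the degree axiom for stable envelopes [MO]. Its proof follows the method of [We, FRW].

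**Lemma 1.** *Let $f$ be equivariant under a torus with cocharacter $\lambda$. Realize $N=N_f$ as an invariant complement to the tangent space of the orbit. Suppose the indicator function of $\eta$ equals a constant $\delta$ near $f$ on $f+N^\lambda$. Then $(\psi_f(T(\eta,\ell))-\delta)\,c(N)$ is a polynomial of $\lambda$-degree less than $s_\lambda(f)$.*

*Proof.* The slice $f+N$ is transversal to all orbits near $f$. So the expression is the restriction to 0 of the CSM class of the function $v\mapsto 1_\eta(f+v)-\delta$ on $N$.

Near 0, this function is a combination of indicator functions of smooth invariant locally closed sets $Z$ disjoint from $N^\lambda$. For such a $Z$, choose a proper equivariant map $\pi:Y\to N$ with $Y\supset Z$ smooth and $D=Y\setminus Z$ a simple normal crossing divisor. Then $c^{sm}(Z)=\pi_*c(TY(-\log D))$. Localization with respect to $\lambda$, with equivariant parameter $t$, gives
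$$\frac{c^{sm}(Z)}{e(N/N^\lambda)}=\sum_F(\pi|_F)_*\frac{c(TY(-\log D))|_F}{e(\nu_F)}.$$
Here $F$ runs over the components of $Y^\lambda$, its normal bundle is $\nu_F$, and $\pi|_F$ maps to $N^\lambda$.

Each $F$ lies in some component $D_i$ of $D$. The $\lambda$-weight of $\mathcal O(D_i)|_F$ is nonzero, since otherwise $TF=(TY|_F)^\lambda$ would surject onto the normal line of $D_i$. In K-theory, $TY(-\log D)=TY-\sum_i(\mathcal O(D_i)-\mathcal O)$. So this bundle has fewer than $\operatorname{rk}\nu_F$ nonzero $\lambda$-weights on $F$, and every summand is $O(1/t)$. Since $e(N/N^\lambda)$ has degree $s_\lambda(f)$ in $t$, the lemma follows. ∎

## 3. The strata of codimension at most $7\ell+9$

Call a set *negligible* if its codimension exceeds $7\ell+9$. Call an algebra $R$ *Euler* if $e(N_R)\ne0$; this does not depend on $\ell$. Formula (2.1) gives the following criterion.

**(E)** Suppose $R=\mathcal O_e/(f_1,\dots,f_n)$, with $f_j$ homogeneous of weight $d_j$ for some torus. If $\xi\mapsto(\xi f_j)_j$ maps the weight-zero vector fields onto $\bigoplus_j(\mathfrak m_R)_{d_j}$, then $R$ is Euler.

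Monomial algebras are Euler, because this target is zero for the full diagonal torus.

**Proposition 2.**

(a) *If $H$ is not exceptional, $S_H$ is a union of finitely many Euler orbits and a negligible set.*

(b) *Let $f$ be a test germ for an exceptional $H$. Then $S_H$ is smooth of codimension $s_H$ at $f$, contains a neighbourhood of $f$ in $V_e^\lambda$, and has normal space $N_f/N_f^\lambda$ at $f$. For the first four exceptional $H$, the whole of $S_H$ is smooth and irreducible. For the last two, all components not containing $f$ are negligible.*

*Proof.* Write $R=\mathcal O_e/I$ with $I\subset\mathfrak m^2$, and put $r=\dim\mathfrak m_R^2/\mathfrak m_R^3$. We use Macaulay inverse systems $I^\perp$, written in capital variables. Algebras of dimension 7 have been classified by Yu and Onda (see [On]); we derive the normal forms that we need.

We use the following estimate repeatedly. If $\dim R\ge\mu+1\ge1+e+r$, there is an ideal $J$ of colength $\mu+1$ with $I\subset J\subset I+\mathfrak m^3$. It has the same invariants $e,r$. As $J$ runs over an irreducible family $Y$, the germs with all components in some $J$ form an irreducible set of codimension at least
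$$\mu(e+\ell)-\dim Y.\tag{3.1}$$

**Step 1: $\dim R\le6$, or $r\le1$.** If $\dim R\le6$, then $s_R\le5\ell+25\le M(\ell)$ for large $\ell$. In that range there are finitely many algebras and all are Euler [MNB, Thm. 7.6; R25, §6].

If $r=0$, then $R$ is monomial. If $r=1$, then by [EV, Thm. 3.1] either $R$ is monomial, or it arises by adjoining socle generators to the algebra with relations
$$xy_i,\qquad y_iy_j-\delta_{ij}x^s.$$
For these relations, give $x$ weight 2 and $y_i$ weight $s$. The fields $y_j\partial_{y_i}$, together with $x^{s/2}\partial_{y_i}$ when $s$ is even, verify (E). Give each adjoined generator an independent weight. The weights of the new relations then do not occur in $R$, so (E) persists. There are finitely many such algebras in each dimension.

**Step 2: $e=2$.** If $I$ contains an element with nondegenerate quadratic part, we may take that element to be $xy$. Then $I$ is monomial or, after a coordinate change, $(xy,x^a+y^b)$. In the latter case $N_f$ is spanned by $(x,0)$, $(y,0)$, $(0,x^i)$ and $(0,y^j)$, with $i<a$ and $j<b$. None has weight zero.

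For the other cases we use Iarrobino's theorem [Ia]. The ideals of colength $n$ in $\mathcal O_2$ with a given Hilbert function form an irreducible variety of dimension $n-\sum\delta_j(\delta_j+1)/2$, where the $\delta_j$ are the successive drops of that function.

Suppose $r=3$. In dimension 7 the ideal is determined by a binary cubic, so it is monomial or $(x^2y,xy^2,x^3-y^3)$. Linear vector fields verify (E) for the latter. In colength 8 the families have dimension 4. By (3.1), the locus $\dim R\ge8$ is negligible.

Suppose $r=2$ and the quadratic relation is $y^2$. In colength 9, each Hilbert function gives a family of dimension at most 7 that has a member containing $xy$. So the degenerate ideals form families of dimension at most 6. By (3.1), the locus $\dim R\ge9$ is negligible. Dimensions 7 and 8 remain.

* For $H=(1,2,2,2)$ we have $I=(g)+\mathfrak m^4$, with $g=y^2$ or $y^2-x^3$.
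* For $H=(1,2,2,2,1)$ we have $I=(g,\alpha x^4+\beta x^3y)+\mathfrak m^5$, with $g=y^2$, $y^2-x^3$ or $y^2-x^4$. Suppose $\alpha\neq0$. If $g=y^2-x^3$, reparametrizing the cusp removes $\beta$. Otherwise, shifting $x$ by a multiple of $y$ and completing the square gives $(y^2,x^4)$.
* For $H=(1,2,2,1,\dots,1)$, of socle degree $s=4$ or $5$, the cubic initial relation must be $x^2y$. Changing $y$ by a series in $x$ makes $x^2y=0$. Absorbing a unit into $y$ then gives $y^2=0$ or $y^2=x^j$. The relation $x^2y^2=0$ forces $j\ge s-1$.

So the non-monomial ideals are:

* $(y^2-x^3)$ plus one of $(x^4,x^3y)$, $(x^4)$, $(x^3y,x^5)$, $(x^2y)$;
* $(y^2-x^4)$ plus one of $(x^3y,x^5)$, $(x^2y,x^5)$, $(x^2y)$;
* $(y^2-x^5,x^2y,x^6)$.

For the binomial $y^2-x^j$, use weights $(2,j)$. The field $y\partial_y$, together with $x^2\partial_y$ when $j=4$, verifies (E).

**Step 3: $H=(1,3,2,1)$.** Modulo polynomials of degree at most 1, $I^\perp$ is spanned by a pencil $W$ of quadrics and an element $F+q$. Here $q$ is a quadric, and $F$ is a cubic whose derivatives lie in $W$. Coordinate changes tangent to the identity alter $q$ by arbitrary sums of products of a linear form and a second derivative of $F$.

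If $F$ has two essential variables, then $F=X^3+Y^3$ or $X^2Y$, its derivatives span $W$, and $q\in\{0,Z^2\}$.

Otherwise $F=X^3$ and $W=\langle X^2,q'\rangle$, and $q$ is a form in $Y,Z$ taken modulo $q'|_{X=0}$. According to the rank of $q'|_{X=0}$, completing squares gives:

* $q'=YZ$ and $q\in\{0,\,Y^2,\,Y^2+Z^2\}$;
* $q'\in\{Z^2,\,Z^2+XY\}$ and $q\in\{0,\,Y^2,\,YZ\}$;
* $q'=XY$ and $q\in\{0,\,Y^2,\,Z^2,\,YZ,\,Y^2+Z^2\}$.

Four of these eighteen cases are monomial. The table lists the rest, up to rescaling. In each row, (E) is verified by the diagonal vector fields and the extra fields shown. In rows without extra fields, no monomial generator has a weight occurring in $R$, and the weight of each binomial occurs once.

| $F+q$; $q'$ | generators of $I$ | weights of $x,y,z$ | extra fields |
|---|---|---|---|
| $X^3+Y^3$ | $xy,xz,yz,z^2,x^3-y^3$ | 1, 1, 4 | $x\partial_y,\ y\partial_x$ |
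| $X^3+Y^3+Z^2$ | $xy,xz,yz,z^2-x^3,z^2-y^3$ | 2, 2, 3 | $x\partial_y,\ y\partial_x$ |
| $X^2Y+Z^2$ | $xz,yz,y^2,x^3,z^2-x^2y$ | 3, 10, 8 | |
| $X^3+Y^2$; $YZ$ | $xy,xz,z^2,y^2-x^3$ | 2, 3, 7 | |
| $X^3+Y^2+Z^2$; $YZ$ | $xy,xz,y^2-x^3,z^2-x^3$ | 2, 3, 3 | $y\partial_z,\ z\partial_y$ |
| $X^3+Y^2$; $Z^2$ | $xy,xz,yz,z^3,y^2-x^3$ | 2, 3, 7 | |
| $X^3+YZ$; $Z^2$ | $xy,xz,y^2,z^3,yz-x^3$ | 3, 4, 5 | |
| $X^3$; $Z^2+XY$ | $xz,yz,y^2,x^4,z^2-xy$ | 1, 9, 5 | |
| $X^3+Y^2$; $Z^2+XY$ | $xz,yz,z^2-xy,y^2-x^3$ | 4, 6, 5 | |
| $X^3+YZ$; $Z^2+XY$ | $xz,y^2,z^2-xy,yz-x^3$ | 3, 5, 4 | |
| $X^3+Y^2$; $XY$ | $xz,yz,z^2,x^2y,x^4,y^2-x^3$ | 2, 3, 9 | |
| $X^3+Z^2$; $XY$ | $xz,yz,y^2,x^2y,z^2-x^3$ | 2, 7, 3 | |
| $X^3+YZ$; $XY$ | $xz,y^2,z^2,x^2y,yz-x^3$ | 3, 4, 5 | |
| $X^3+Y^2+Z^2$; $XY$ | $xz,yz,x^2y,y^2-x^3,z^2-x^3$ | 2, 3, 3 | $y\partial_z,\ z\partial_y$ |

This finishes the non-exceptional algebras of dimension at most 7.

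**Step 4: loci defined by 2-jets.** Let $\Sigma(e,r)$ be the locus of germs with invariants $e,r$. There the second derivative $S^2\ker df\to\operatorname{coker}df$ has kernel of dimension $r$ and cokernel of dimension $\rho=\ell+r-\binom e2$. For $\rho\ge0$ this locus is smooth and irreducible, of codimension $e(e+\ell)+r\rho$.

The set $S_{(1,e,r)}$ is open in $\Sigma(e,r)$. At a test germ $f$, its tangent space consists of the vectors in $(\mathfrak m^2)^{e+\ell}$ whose last $\rho$ components lie in $I$. Modulo $I^{\oplus(e+\ell)}$, all these vectors lie in $V_e^\lambda$. Conversely, germs in $V_e^\lambda$ near $f$ have the same Hilbert function. This proves (b) for the first four exceptional $H$.

Now let $e\ge3$, $r\ge2$ and $e+r\ge7$. For $e\ge7$, the locus $\Sigma(e,r)$ is negligible. For $e\le6$ its codimension is at least
$$e(e+\ell)+(7-e)\rho=7\ell+e^2+(7-e)\left(r-\tbinom e2\right).$$
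This exceeds $7\ell+9$ unless $(e,r)=(4,3)$ or $(5,2)$.

In these two cases, $\mathfrak m_R^3\ne0$ requires a nonzero cubic whose derivatives lie in the kernel $W$. For $(5,2)$ this is a proper closed condition. For $(4,3)$, cubics with 1, 2, 3 essential variables give families of $W$ of dimension at most 17, 14, 12, in a Grassmannian of dimension 21. So in both cases the locus $\mathfrak m_R^3\neq0$ is negligible.

**Step 5: $(e,r)=(3,2),(3,3),(4,2)$ and $\dim R\ge8$.** By (3.1) with $\mu=7$, only families of colength 8 ideals $J$ of dimension at least $7e-9$ matter. The results of [CEVV, §§3 and 4.2] give the following.

* The families for $(1,3,2,2)$ and $(1,3,3,1)$ are irreducible, of dimensions $4+8=12$ and $9+3=12$.
* The family for $(1,4,2,1)$ has two components, of dimensions $11+8=19$ and $7+8=15$. On the first, the leading cubic of $J^\perp$ is a cube.

The remaining Hilbert function is $(1,3,2,1,1)$. Here $J^\perp$ is generated by the linear forms, a pencil $W=\langle X^2,q'\rangle$, and $X^4+F_3+F_2$, where $\partial_YF_3,\partial_ZF_3\in W$. The choices of $X$, of $W$, of $F_3$ modulo $X^3$, and of $F_2$ modulo $W$ give an irreducible family with $2+4+2+4=12$ parameters. Additional choices of $F_3$ exist only when $q'$ involves just $X$ and one other linear form. That case has at most $2+2+3+4=11$ parameters.

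Thus only four families matter, each of dimension $7e-9$. We identify their general members.

Consider $f=(xy,yz,zx,x^a+y^b+z^c)$ with $(a,b,c)=(4,2,2)$ or $(3,3,2)$. The Hilbert functions are $(1,3,2,1,1)$ and $(1,3,2,2)$. By (2.1), $N_f$ has the following basis. In the $xy$ component take $x,y,z,\dots,z^{c-1}$, and proceed symmetrically in the next two. In the last component take the positive powers $x^i,y^j,z^k$ with $i<a$, $j<b$, $k<c$.

So $\dim N_f=16$, and the orbit of the ideal has dimension $28-16=12$. It is therefore dense in its family. No basis vector has weight zero for the weights $(1/a,1/b,1/c)$, so both algebras are Euler.

For $(1,3,3,1)$, the second derivatives of a general cubic span all linear forms. As in Step 3, a general $J$ is then isomorphic to a homogeneous ideal. It is a complete intersection of three quadrics, since this is an open condition satisfied by the cubic $XYZ$.

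For $(1,4,2,1)$, the argument of Step 3 reduces a general $J^\perp$ to the generators $X^3+q(Y)$ and $q'(Y)$, with $q,q'$ general ternary quadrics. Then $J$ is generated by the three products $xy_i$ and five elements of weight 6, for the weights $(2,3,3,3)$. These last two descriptions are those of the test germs.

In all four families a general $J$ has $\binom{e+1}2-r$ generators. This number is at most $e+\ell$ whenever $\Sigma(e,r)$ is nonempty. So a general germ counted in (3.1) has ideal exactly $J$, the codimension is exactly $7\ell+9$, and the remaining germs are negligible. This proves (a).

Finally, for the last two exceptional $H$, the map $G\times V_e^\lambda\to V_e$ dominates the closure of the non-negligible component. Generic smoothness gives $T_fS_H=T_f(Gf)+V_e^\lambda$ for general $f$. This proves (b). ∎

## 4. Test germs detect classes on the families

Let $H=(1,e,r)$ be exceptional, and put $\mathcal A=A^*_{GL(K)}(\operatorname{Gr}_r(S^2K))$. Let $\mathcal I_i\subset\mathcal A$ be the ideal of classes vanishing at all test subspaces with $p(W)\le i$. Each subspace is taken with its own torus.

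For $(e,r)=(3,3)$, put $g=0$ and $\omega=1$. For $(4,2)$, put $g=5$ and let $\omega\neq0$ be the class of the codimension 5 variety of pencils containing a square.

**Lemma 3.** *For $(3,3)$ and $(4,2)$, the part of $\mathcal I_0$ of degree at most $g$ is $\mathbb Q\omega$, and for $i\ge1$ the ideal $\mathcal I_i$ vanishes in degrees at most $g+i$. For $(4,3)$, the ideal $\mathcal I_0$ vanishes in degrees at most 2. For $(5,2)$, it vanishes in degree 0.*

*Proof.* The ring $\mathcal A$ is generated by the Chern classes of $K$ and $W$. A class vanishing at all monomial subspaces is zero. Write $a_i$ for the weight of $X_i\in K$. Note that $p(W)$ is the dimension of the space of cubics whose derivatives lie in $W$.

We use the usual divisibility principle. Let $W_0$ be monomial, and replace one basis monomial $u$ by $v$ or by $u+v$, where $v\notin W_0$ is a monomial. If a class vanishes at the new subspace, its value at $W_0$ is divisible by the difference of the weights of $u$ and $v$. Indeed, the kernel of that character fixes the line joining the two subspaces.

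**Case $(3,3)$.** The claim for $i=0$ is trivial, since $p\ge10-9=1$ always. Monomial nets have $p\le3$, except for $W_0=\langle X_1^2,X_1X_2,X_2^2\rangle$ and its permutations, which have $p=4$. This settles $i\ge4$.

The value at $W_0$ of a class in $\mathcal I_3$ is divisible by
$$a_3-a_1,\quad a_3-a_2,\quad 2a_3-a_1-a_2,\quad a_2+a_3-2a_1.$$
This settles $i=3$.

For $i=1,2$, let $\theta_j$ be the $j$-th power sum of the Chern roots of $W$, minus that of $\Lambda^2K$. The net $\langle X_1X_2,X_1X_3,X_2X_3\rangle$ has $p=1$. Classes of degrees 1 and 2 vanishing there have the forms
$$\alpha\theta_1,\qquad \theta_1(\alpha c_1(K)+\beta\theta_1)+\gamma\theta_2.$$
Now take $(a_1,a_2,a_3)=(t-s,t,t+s)$.

* At $\langle X_1^2,\,X_2^2+X_1X_3,\,X_3^2\rangle$ we have $p=2$, $\theta_1=0$ and $\theta_2=6s^2$. This forces $\gamma=0$.
* At $\langle X_1^2,\,X_2^2+X_1X_3,\,X_2X_3\rangle$ we have $p=1$, $\theta_1=-s$ and $c_1(K)=3t$. This forces $\alpha=\beta=0$.

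In the next two cases we may assume $\sum a_i=0$. All the tori contain the scalars, so shifting the Chern roots splits off $c_1(K)$ as an independent variable.

**Case $(4,2)$.** We always have $p\le2$. If $W$ has at least three essential variables, every cubic with derivatives in $W$ is a cube, so $p\le1$. Up to permutation, the remaining monomial pencils are $\langle X_1^2,u\rangle$ with $u=X_2^2$ or $X_1X_2$.

Add to $X_1^2$ one of $X_1X_3$, $X_1X_4$, $X_2X_3$, $X_2X_4$, $X_3X_4$, or add to $u$ one of $X_3^2$, $X_4^2$. This gives seven test subspaces with $p\le1$ and seven pairwise non-proportional weight differences. So $\mathcal I_1$ vanishes in degrees at most 6, and $\mathcal I_i=0$ for $i\ge2$.

For $i=0$, write $k_j=c_j(K)$ and $w_j=c_j(W)$. At $\langle X_1X_2,X_3X_4\rangle$ we have $p=0$, $w_1=0$ and $w_2=-(a_1+a_2)^2$. The last element has degree 3 over $\mathbb Q(k_2,k_3,k_4)$. Hence a polynomial in the $k_j,w_j$ of degree at most 5 vanishing there is $w_1F$, with $\deg F\le4$.

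At $\langle X_1X_2,X_1X_3\rangle$ we also have $p=0$. There $w_1=a_1-a_4$, $w_2$ and $s=a_1+a_4$ are algebraically independent, and
$$k_2=w_2-\tfrac12(s^2+w_1^2),\qquad k_3=sw_2.$$
By parity in $s$, there is no relation of degree at most 4 among $w_1,w_2,k_2,k_3$. So if $F$ vanishes here, it is determined by its coefficient of $k_4$. Thus $\mathcal I_0$ is at most one-dimensional in degrees at most 5. It contains $\omega$, because pencils with $p=0$ contain no square.

**Case $(4,3)$.** The net $\langle X_1X_2,X_2X_3,X_3X_4\rangle$ has $p=0$. There $w_1=a_2+a_3\ne0$. The classes of degree 2 are spanned by $w_1^2$ and the second power sums of $W$ and $K$. They restrict to the independent forms
$$w_1^2,\qquad w_1^2+2(a_1+a_2)^2,\qquad \textstyle\sum a_i^2.$$

**Case $(5,2)$.** The pencil $\langle X_1X_2,X_3X_4\rangle$ has $p=0$. ∎

**Proposition 4.** *Let $H=(1,e,r)$ be exceptional and let $j\le7\ell+9-s_H$. Suppose $y\in A^j_G(S_H)$ vanishes at every suspended test germ, with its torus enlarged by $(\mathbb C^*)^{m-e}$. Then $y=0$.*

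*Proof.* On $\Sigma(e,r)$ put $K=\ker df$ and $U=\operatorname{im}df$. Let $W$ and $C$ be the kernel and cokernel of $S^2K\to\operatorname{coker}df$.

Linear maps of corank $e$ form one orbit. Second derivatives with a given kernel form one $GL(\operatorname{coker}df)$-orbit. The other Taylor coefficients are free. Since vector bundles and unipotent groups do not change Chow rings,
$$A^*_G(\Sigma(e,r))=\mathcal A[c_1(C),\dots,c_\rho(C),c_1(U),\dots,c_{m-e}(U)].$$
This ring surjects onto $A_G^*(S_H)$; lift $y$ to it. The roots of $U$ are independent variables at every test, so we can treat the coefficient of each monomial in the $c_i(U)$ separately. We may thus assume
$$y=\sum_\nu y_\nu\,c_{\nu_1}(C)c_{\nu_2}(C)\cdots,\qquad y_\nu\in\mathcal A,$$
where $\nu$ runs over partitions with parts at most $\rho$.

Suppose this lift is nonzero. Choose $\nu$ of maximal size with $y_\nu\ne0$, and put $i=\rho-\nu_1$. At a test germ with $p(W)\le i$, the zero components contribute at least $\nu_1$ independent weights to $C$. Taking terms of top degree in these weights shows that $y_\nu$ vanishes at $W$. Hence $y_\nu\in\mathcal I_i\subset\mathcal I_0$. For $(4,3)$ and $(5,2)$ this contradicts Lemma 3.

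For $(3,3)$ and $(4,2)$ we have $7\ell+9-s_H=\rho+g$. Therefore
$$\deg y_\nu\le\rho+g-|\nu|\le g+i.$$
By Lemma 3, $y$ has degree $\rho+g$, and its part of top degree in $C$ is a nonzero multiple of $\omega\,c_\rho(C)$.

We construct a class with this top part that vanishes on $S_H$. Consider pairs $(W,L)$, where $L\subset S^3K$ is a line of cubics with derivatives in $W$. For $(3,3)$, take the closure of the pairs with $p(W)=1$. For $(4,2)$, take the pairs with $L$ spanned by a cube. The projection $\pi$ to the Grassmannian is birational onto a variety of class $\omega$. So
$$y_0=\pi_*c_\rho(L^*\otimes C)$$
has top part $\omega\,c_\rho(C)$.

Over $S_H$, the cubic terms of the germ define an injection $L\to C$, because $\mathfrak m_R^3=0$. So $y_0|_{S_H}=0$; in particular $y_0$ vanishes at all test germs. Subtract a multiple of $y_0$ from $y$ to cancel the coefficient of $c_\rho(C)$. By the previous paragraph the result is zero. Hence $y|_{S_H}=0$. ∎

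## 5. Proof of Theorem A

Fix $m\ge7\ell+9$. By Tougeron's theorem that finite contact determinacy holds in general (see [Wa]), the locus $\dim R>L$ is negligible for large $L$. Proposition 2 then gives the finiteness assertion. It also shows that every non-exceptional algebra of codimension at most $d$ is Euler.

**The conditions hold.** An orbit meets its normal slice in an isolated point, which gives (1). For (2), apply Lemma 1 with a generic $\lambda$, for which $N_R^\lambda=0$. Condition (3) follows from Lemma 1 and Proposition 2(b). Truncation does not increase $\deg_\lambda$.

**Uniqueness.** We use the induction over strata from [FR18, R25], in Chow groups. Suppose two solutions differ, and let $D$ be the lowest nonzero homogeneous component of their difference. At every germ $f$ used in (1)–(3), lying on a stratum of codimension $s$, we have
$$\deg_\lambda\psi_f(D)<s.\tag{5.1}$$
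For an Euler orbit, $\lambda$ is generic here.

Regard $D$ as a class in $A^*_G(V_m)$. It is nonzero: setting the source roots to zero turns $c_1,\dots,c_d$ into independent Chern classes of the target.

The functions $f\mapsto\dim\mathcal O_m/((f)+\mathfrak m^j)$ are upper semicontinuous. So the sets $S_H$ of length at most $L$ can be ordered so that their initial unions are open. Proposition 2 refines this order to a chain of closed invariant sets
$$V_m=Z_0\supset Z_1\supset\dots\supset Z_q=\varnothing,$$
in which each difference $S=Z_{i-1}\setminus Z_i$ is one of the following:

* a set of codimension greater than $d$;
* a non-exceptional Euler orbit;
* an entire exceptional set $S_{(1,e,r)}$;
* a smooth open subset, containing the test germ, of the non-negligible component of $S_{(1,3,3,1)}$ or $S_{(1,4,2,1)}$.

Assume $D$ is pushed forward from a class on $Z_{i-1}$, and let $y$ be the restriction of that class to $S$. We claim that $y=0$. In the first case this holds for dimension reasons.

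In the other cases, the self-intersection formula gives
$$\psi_f(D)=e(N_S)|_f\cdot y|_f$$
at each relevant germ $f\in S$. All $\lambda$-weights of $N_S$ are nonzero, so its Euler class has $\lambda$-degree $\operatorname{codim}S$. By (5.1), $y|_f=0$.

For an orbit this implies $y=0$, since restriction to a maximal torus of the stabilizer is injective. In the third case, apply Proposition 4. In the fourth case $y$ has degree zero, so again $y=0$.

By the excision sequence, $D$ is pushed forward from $Z_i$. At the end of the chain we obtain $D=0$, a contradiction. ∎

## 6. Proof of Theorem B

Put
$$R_0=\mathcal O_3/(y^2-xz,\ z^2-xy,\ yz-x^3),\qquad R_1=R_0/(x^4).$$
The first two equations define four lines, on which the third vanishes to orders $3,2,2,2$. So $\dim R_0=9$. A basis is
$$1,\ x,\ y,\ z,\ x^2,\ xy,\ xz,\ x^3,\ x^4.$$
We have $x^2y=x^2z=0$ and $(y,z)\mathfrak m^2=\mathfrak m^4=\langle x^4\rangle$. The algebra $R_1$ has dimension 8 and occurs for all $\ell\ge1$.

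A derivation $\partial$ of either algebra is given by $\partial x,\partial y,\partial z\in\mathfrak m$ satisfying
$$2y\,\partial y=z\,\partial x+x\,\partial z,\qquad 2z\,\partial z=y\,\partial x+x\,\partial y,\qquad z\,\partial y+y\,\partial z=3x^2\,\partial x.$$
Compare coefficients of $x^2,xy,xz$ modulo $\mathfrak m^3$. The off-diagonal entries of the linear part of $\partial$ vanish. Its diagonal entries satisfy $2t_y=t_x+t_z$ and $2t_z=t_x+t_y$, so they equal a common scalar $t$. Modulo $\mathfrak m^4$, the third equation now reads $2tx^3=3tx^3$. Hence $t=0$, and every derivation is nilpotent.

It remains to solve the equations with $\partial x,\partial y,\partial z\in\mathfrak m^2$.

* In $R_1$, they say that the $x^2$-coefficients of $\partial y$ and $\partial z$ vanish. So $\dim\operatorname{Der}R_1=12-2=10$.
* In $R_0$, they determine the $x^2$- and $x^3$-coefficients of $\partial y$ and $\partial z$, and the $x^2$-coefficient of $\partial x$. So $\dim\operatorname{Der}R_0=15-5=10$.

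Let $R_*=R_0$ if $\ell=0$, and $R_*=R_1$ otherwise. By (2.1), $s_{R_*}=7\ell+10$. Let $\Theta$ be the Thom polynomial of $R_*$, which is the lowest term of $T(R_*,\ell)$. It is nonzero, since its restriction to the target scalars computes the degree of a nonempty cone.

If $R\not\cong R_*$ and $s_R\le s_{R_*}$, then $\eta(R)$ is disjoint from the closure of $\eta(R_*)$. So $\psi_R(\Theta)=0$. Also $\psi_{R_*}(\Theta)=e(N_{R_*})=0$, because the maximal torus acts trivially on the variables and on the relations.

Finally, let $\lambda$ have positive source weights. Every germ in $f+N_f^\lambda$ has a positively graded algebra. None of these is $R_*$, which has no non-nilpotent derivation. Lemma 1 applies to $\eta(R_*)$ with $\delta=0$, and its lowest homogeneous component gives the second assertion. ∎

## 7. A formula in all degrees

The result of this section is an SSM analogue of the localization formula of [FR12]. Let $a_1,\dots,a_m$ and $b_1,\dots,b_n$, with $n=m+\ell$, be the source and target Chern roots. Identify a monomial $x^u$ with the linear form $\sum u_ia_i$. Put
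$$\kappa(w)=\frac{1+w}{w},\qquad \beta(w)=\prod_{j=1}^n\frac{b_j-w}{1+b_j-w}.$$
For a finite set $\Omega$ of monomials, put
$$\mathcal Z(\Omega)=\sum_{S\subset\Omega}(-1)^{|S|}\prod_{u\in S}\Big(\beta(u)\prod_{v\in\Omega\setminus S}\kappa(v-u)\Big).$$
This is the SSM class of the injective maps from a space with weights $\Omega$ to the target (compare [PP]). To see this, write the indicator function of injectivity as $\sum_k(-1)^k\chi(\operatorname{Gr}_k(\ker))$ and localize on the Grassmannians.

Let $\dim Q=\mu+1$. Let $\ell_0$ be the minimal number of relations of $Q$ minus its embedding dimension. A *frame* $(E,\Delta,\Gamma)$ consists of:

* a subset $E\subset\{1,\dots,m\}$;
* the set $\Delta$ of nonconstant monomials outside a monomial ideal of colength $\mu+1$ in the variables indexed by $E$, where this ideal contains no variable;
* a set $\Gamma$ of $|E|+\ell_0$ minimal generators of that ideal.

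Since $|E|\le\mu$, there are finitely many frames up to renaming variables, independently of $m$.

**Theorem C.** *For every algebra $Q$ there are rational functions $C^Q_{\Delta,\Gamma}$ of the $a_i$ with $i\in E$, independent of $m$ and $\ell$, such that in all degrees*
$$T(Q,\ell)(a;b)=\sum_{(E,\Delta,\Gamma)}C^Q_{\Delta,\Gamma}\;\mathcal Z\big(\Gamma\cup\{a_i:i\notin E\}\big)\prod_{u\in\Delta}\Big(\beta(u)\prod_{i\notin E}\kappa(a_i-u)\Big).$$
*In particular $T(Q,\ell)(a;b)$ is rational, and it satisfies the stability law*
$$T(Q,\ell)(a;b_1,\dots,b_n)=\lim_{b_{n+1}\to\infty}T(Q,\ell+1)(a;b_1,\dots,b_{n+1}).$$
*For $Q=A_2=\mathbb C[x]/(x^3)$, the nonzero coefficients are*
$$C_{\{x_i,x_i^2\},\{x_i^3\}}=1,\qquad C_{\{x_i,x_j\},\{x_i^2,x_ix_j\}}=\frac{1+a_j-a_i}{(a_j-a_i)(2a_i-a_j)}\quad(i\ne j).$$

*Proof.* Let $\mathcal P_m$ be the projective variety of pairs $(I,I')$ such that $I\subset\mathcal O_m$ is an ideal of colength $\mu+1$ and
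$$\mathfrak mI\subset I'\subset I\cap\mathfrak m^2,\qquad\dim I/I'=m+\ell_0.$$
It lies in a flag variety $\mathrm{Fl}$ of $\mathfrak m/\mathfrak m^{k+1}$, which has isolated torus fixed points. The fixed points in $\mathcal P_m$ are exactly the frames.

Let $\mathcal U\subset\mathcal P_m$ be the locus where $\mathcal O_m/I\cong Q$. There $I'=\mathfrak mI$. By Nakayama's lemma, $\eta(Q)$ is the bijective image of
$$\{(I,I',f):\ (I,I')\in\mathcal U,\ f\in I^{\oplus n},\ f\text{ spans }I/I'\}\subset\mathrm{Fl}\times V_m.$$

On the standard chart around a fixed point $z$, the tautological flag is equivariantly trivial, so this set is a product. By localization, the contribution of $z$ to the SSM class is
$$\frac{c^{sm}(\mathcal U)|_z}{e(T_z\mathrm{Fl})}\;\mathcal Z\big(\Gamma\cup\{a_i:i\notin E\}\big)\prod_{u\in\Delta}\beta(u).$$
The first factor is the coefficient of $[z]$ in the localized CSM class of $\mathcal U$. It depends only on an invariant neighbourhood of $z$ in $\mathcal P_m$.

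Take the neighbourhood where $\Delta$ is a basis of $\mathfrak m/I$. For each $i\notin E$ there is a unique $q_i\in\operatorname{span}\Delta$ with $x_i-q_i\in I$. Using the $x_i-q_i$ as new coordinates identifies this neighbourhood with the product of its counterpart in $\mathcal P_{|E|}$ and the vector space of the $q_i$. Under this identification $\mathcal U$ is a product too.

The vector space has weights $a_i-u$, so it contributes $\prod\kappa(a_i-u)$. Define $C^Q_{\Delta,\Gamma}$ to be the coefficient at the corresponding point of $\mathcal P_{|E|}$. The formula follows. So does the stability law, since the $b_j$ enter only through $\beta$.

For $A_2$, the variety $\mathcal P_1$ is a point, which gives the first coefficient. For $m=2$, consider the $\mathbb P^1$-bundle over $\mathbb P^1$ of ideals $\mathfrak mI_1\subset I\subset I_1$, where $I_1$ and $I$ have colengths 2 and 3. It maps to $\mathcal P_2$ by $I'=\mathfrak mI+I_1^2$. The locus $\mathcal U$ is the bijective image of the complement of the section $I=\mathfrak m^2$.

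At the fixed point $I_1=(x_i^2,x_j)$ of this section, we have $\Gamma=\{x_i^2,x_ix_j\}$. The weight along the section is $a_j-a_i$, and the normal weight is $2a_i-a_j$. The coefficient is therefore $\kappa(a_j-a_i)\big(\kappa(2a_i-a_j)-1\big)$, as stated. ∎

For general $Q$ the coefficients in Theorem C require a geometric computation. Unlike Theorem A, the formula does not rest on symmetries alone.

As a check, at the germ $(x^2,y^2)$ the formula for $A_2$ gives
$$\frac{3a_1a_2}{(1+a_1)(1+a_2)(1+2a_1-a_2)(1+2a_2-a_1)}.$$
For $a_1=a_2=a$ this is $3a^2-12a^3+30a^4-60a^5+105a^6-\cdots$. These terms agree with the expansion printed in [R25].

## References

[CEVV] D. Cartwright, D. Erman, M. Velasco, B. Viray, *Hilbert schemes of 8 points*, Algebra Number Theory 3 (2009); arXiv:0803.0341.

[EG] D. Edidin, W. Graham, *Equivariant intersection theory*, Invent. Math. 131 (1998).

[EV] J. Elias, G. Valla, *Structure theorems for certain Gorenstein ideals*, Michigan Math. J. 57 (2008); arXiv:0709.3182.

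[FR12] L. Fehér, R. Rimányi, *Thom series of contact singularities*, Ann. of Math. 176 (2012).

[FR18] L. Fehér, R. Rimányi, *Chern–Schwartz–MacPherson classes of degeneracy loci*, Geom. Topol. 22 (2018).

[FRW] L. Fehér, R. Rimányi, A. Weber, *Characteristic classes of orbit stratifications, the axiomatic approach*, arXiv:1811.11467.

[Ia] A. Iarrobino, *Punctual Hilbert schemes*, Mem. Amer. Math. Soc. 188 (1977).

[KR25] J. Koncki, R. Rimányi, *Higher characteristic classes of multisingularity loci*, arXiv:2510.14602.

[KR26] J. Koncki, R. Rimányi, *Degenerations of multisingularities and Artin algebras*, arXiv:2607.16022.

[MNB] D. Mond, J. J. Nuño-Ballesteros, *Singularities of Mappings*, Springer, 2020.

[MO] D. Maulik, A. Okounkov, *Quantum groups and quantum cohomology*, Astérisque 408 (2019).

[Oh06] T. Ohmoto, *Equivariant Chern classes of singular algebraic varieties with group actions*, Math. Proc. Cambridge Philos. Soc. 140 (2006).

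[Oh16] T. Ohmoto, *Singularities of maps and characteristic classes*, Adv. Stud. Pure Math. 68 (2016).

[On] N. Onda, *Isomorphism types of commutative algebras of rank 7 over an arbitrary algebraically closed field of characteristic not 2 or 3*, arXiv:2107.04959.

[PP] A. Parusiński, P. Pragacz, *Chern–Schwartz–MacPherson classes and the Euler characteristic of degeneracy loci and special divisors*, J. Amer. Math. Soc. 8 (1995).

[R01] R. Rimányi, *Thom polynomials, symmetries and incidences of singularities*, Invent. Math. 143 (2001).

[R25] R. Rimányi, *Interpolation characterization of higher Thom polynomials*, arXiv:2503.09809.

[Wa] C. T. C. Wall, *Finite determinacy of smooth map-germs*, Bull. London Math. Soc. 13 (1981).

[We] A. Weber, *Equivariant Chern classes and localization theorem*, J. Singul. 5 (2012).
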